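\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\,\mathrm d}

\title[Lebesgue Constants of Fekete Points]{Lebesgue Constants of Fekete Points on Convex Sets and Domains with Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lebesgue constant of $n$ Fekete points of a planar compact set is at most $n$, while on the disk and the interval it is of order $\log n$. We determine its exact order, and that of the norm of the Fekete polynomial, for every Jordan domain whose boundary has bounded rotation and no cusps.

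On every convex set with interior, the normalized Fekete polynomials are bounded and the Lebesgue constant is $(2/\pi+o(1))\log n$. Logarithmic growth fails for non-convex polygons. If the smallest exterior angle is $\lambda\pi<\pi$, then both quantities are of exact order $n^{(1-\lambda)/2}$. In all cases the Fekete points satisfy a two-sided Marcinkiewicz--Zygmund inequality for the equilibrium measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Let $K\subset\mathbb C$ be a compact set, scaled to have logarithmic capacity one. Points $z_1,\dots,z_n\in K$ which maximize $\prod_{j<k}|z_j-z_k|$ are called \emph{Fekete points}. The associated \emph{Fekete polynomial}, Lagrange polynomials and \emph{Lebesgue constant} are
\[
F_n(z)=\prod_{k=1}^n(z-z_k),\qquad \ell_k(z)=\frac{F_n(z)}{F_n'(z_k)(z-z_k)},\qquad \Lambda_n=\max_{z\in K}\sum_{k=1}^n|\ell_k(z)|.
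\]
Thus $\Lambda_n$ is the norm of the interpolation operator on $C(K)$. Moving a single point cannot increase the product of distances, so
\begin{equation}\label{eq:max}
\|\ell_k\|_K=1,\qquad k=1,\dots,n,
\end{equation}
where $\|\cdot\|_K$ is the supremum norm. This gives the classical bound $\Lambda_n\le n$, which goes back to Fekete \cite{Fekete} and is the reason for using these points as interpolation nodes.

On the unit disk the Fekete points are the rotated roots of unity. Here $\|F_n\|_K=2$ and $\Lambda_n=\frac2\pi\log n+\cO(1)$, see \cite{Gronwall}. On an interval they are the Gauss--Lobatto points. Fej\'er \cite{Fejer} showed that they satisfy $\sum\ell_k^2\le1$, whence $\Lambda_n\le\sqrt n$, and S\"undermann \cite{Sundermann} improved this to $\cO(\log n)$. Both examples rest on explicit formulas. It is natural to ask whether the logarithmic behavior persists on other simple sets, such as a square or an L-shaped region. We answer this question for all convex sets with interior and all piecewise smooth Jordan domains without cusps.

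\subsection{Historical Background}
The fine structure of Fekete points is well understood on analytic Jordan curves. Pommerenke \cite{Pom67,Pom69} proved that their preimages under the exterior conformal map are, to high accuracy, a smooth deformation of size $1/n$ of equally spaced points. Korevaar and Monterie studied the resulting potentials on smooth curves \cite{KM98}, and proved in \cite{KM01} that $\|F_n\|_K$ is bounded when the boundary is analytic.

With less regularity, the available information is coarser. It includes bounds for the discriminant \cite{Pom65}, for the spacing \cite{KP68,Kovari}, for the discrepancy \cite{AB}, and for the growth of $F_n$ on general classes of sets \cite{KM01,Pritsker}. To find the order of $\Lambda_n$, however, one needs $|F_n|$ and each $|F_n'(z_k)|$ up to a bounded factor. We are not aware of any domain with a corner for which the order of $\Lambda_n$ or of $\|F_n\|_K$ was known. See \cite{BBCL} for a survey of interpolation at Fekete points, and \cite{BKSV} for computed Lebesgue constants of approximate Fekete points on planar sets.

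\subsection{Main Results}
From now on $K$ is the closure of a Jordan domain, still of capacity one, and $\Gamma=\partial K$. We assume that $\Gamma$ is a \emph{Radon curve}, that is, a curve of bounded rotation without cusps. This means that $\Gamma$ is rectifiable, that its tangent angle $\vartheta$ has bounded variation, and that all jumps of $\vartheta$ have modulus less than $\pi$. Examples are boundaries of convex sets with interior, and piecewise $C^{1,1}$ curves without cusps.

Let $\psi(w)=w+\cO(1)$ map $\{|w|>1\}$ conformally onto $\mathbb C\setminus K$, and let $\phi=\psi^{-1}$. We parametrize $\Gamma$ by $\psi(e^{it})$ and define the \emph{rotation measure} $\beta=\mathrm d\vartheta(t)$ on $\T=\mathbb R/2\pi\mathbb Z$. It is a signed measure of mass $2\pi$, and it is positive when $K$ is convex. A corner of exterior angle $\lambda\pi$ corresponds to an atom of mass $(\lambda-1)\pi$. We put
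\[
\omega_n(\theta,y)=\exp\Bigl(-\frac1{2\pi}\int_{1/n}^y\beta([\theta-s,\theta+s])\,\frac{\mathrm ds}{s}\Bigr),\qquad \frac1n\le y\le1 .
\]

\begin{maintheorem}\label{thm:A}
Let $\Gamma$ be a Radon curve. Then
\begin{equation}\label{eq:A1}
|F_n(z)|\asymp|\phi(z)|^n\,|\phi'(z)|^{-1/2}\qquad\text{uniformly for }|\phi(z)|\ge e^{1/n}.
\end{equation}
Moreover,
\begin{equation}\label{eq:A2}
\|F_n\|_K\asymp\sup_{\theta}\omega_n(\theta,1),\qquad
\Lambda_n\asymp\sup_\theta\int_{1/n}^1\omega_n(\theta,y)\,\frac{\mathrm dy}{y}.
\end{equation}
\end{maintheorem}

Only the negative part of $\beta$ can make $\omega_n$ large. In its absence, we also find the leading coefficient of $\Lambda_n$.

\begin{maintheorem}\label{thm:B}
Let $\Gamma$ be a Radon curve, and let $\lambda\pi$ be the minimum of $\pi$ and the exterior angles of $\Gamma$.
\begin{enumerate}
\item[(a)] If $K$ is convex, or if $\Gamma$ is piecewise $C^{1,1}$ and $\lambda=1$, then $\|F_n\|_K\asymp1$ and
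\[
\Lambda_n=\Bigl(\frac2\pi+o(1)\Bigr)\log n .
\]
\item[(b)] If $\Gamma$ is piecewise $C^{1,1}$ and $\lambda<1$, then $\Lambda_n\asymp\|F_n\|_K\asymp n^{(1-\lambda)/2}$.
\item[(c)] In general, $\Lambda_n=n^{(1-\lambda)/2+o(1)}$.
\end{enumerate}
\end{maintheorem}

No smoothness is assumed of the convex set in (a), and its corners may be dense in $\Gamma$. The square thus behaves to leading order like the disk, whereas an L-shaped region has $\Lambda_n\asymp n^{1/4}$. This difference disappears in the mean.

\begin{maincorollary}\label{cor:C}
Let $\Gamma$ be a Radon curve and $\mu$ the equilibrium measure of $K$. Then
\[
\int|P|^2\dd\mu\asymp\frac1n\sum_{k=1}^n|P(z_k)|^2
\]
for all polynomials $P$ of degree less than $n$. Consequently, if a function is continuous on $K$ and holomorphic in its interior, then its interpolants at the Fekete points converge to it in $L^2(\mu)$.
\end{maincorollary}

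The only property of Fekete points that we use is \eqref{eq:max}. All results therefore hold for any configurations whose product of distances cannot be increased by relocating one point.

\subsection{Related Work}
Fekete points are the ground states of the Coulomb gas on $\Gamma$. For smooth curves this gas has been analyzed through loop equations and changes of variables by Wiegmann--Zabrodin \cite{WZ} and Courteaut--Johansson \cite{CJ}. Johansson and Viklund \cite{JV} study the contribution of corners to related energies. These works concern free energies and smooth statistics, rather than pointwise bounds at the scale of the spacing.

For the explicitly given Fej\'er points $\psi(e^{2\pi ik/n})$ and their modifications, Lebesgue constants and Marcinkiewicz--Zygmund inequalities have been studied by Curtiss, Chui, Zhong and others, see \cite{CZ} and its references. We deduce Corollary~\ref{cor:C} from Theorem~\ref{thm:A} by the Cauchy integral argument which is standard in that literature.

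\subsection{Proof Idea and Outline}
As in Stieltjes' treatment of the interval \cite[\S6.7]{Szego}, we work with the rational function $Q=F_n''/F_n$. Its residue at $z_k$ is, up to conjugation, the electrostatic force on $z_k$. Away from corners this force is normal to $\Gamma$, and so is the vector field $\phi/\phi'$. Suppose that a real multiple of this field, localized to an arc, had a holomorphic continuation $v$ to $K$. Then all residues of $vQ$ would be real. Evaluating their sum from outside would show that $\log|F_n\phi^{-n}(\phi')^{1/2}|$ is nearly the same at the two ends of the arc.

No such continuation exists. We replace it by an $n$-dependent extension from the level curve $|\phi|=e^{1/n}$, built from Taylor polynomials at reflected points in the manner of Dyn'kin \cite{Dynkin}. The error made near each Fekete point is bounded by the rotation of $\Gamma$ near that point. Hence the total error stays bounded, and it is small on arcs with little rotation.

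Section~\ref{sec:geo} collects the conformal estimates. In Section~\ref{sec:stieltjes} we derive rough bounds for $Q$ from \eqref{eq:max} and prove the comparison just described, Proposition~\ref{prop:main}. In Section~\ref{sec:leb} we combine it with a local scaling limit and prove the main results.

\subsection{Notation and Conventions}
We use the coordinate $\zeta=y+i\theta$, with $y\ge0$ and $\theta\in\T$. Distances between such points are taken modulo $2\pi i$. We set
\[
\delta=1/n,\qquad \Psi(\zeta)=\psi(e^\zeta),\qquad d(\zeta)=y\,|\Psi'(\zeta)|,\qquad \rho(\theta)=d(\delta+i\theta).
\]
The Green function $G=\log|\phi|$ is extended by zero to $K$, and $K_\delta=\{G\le\delta\}$ has boundary $\Gamma_\delta$. The open disk with center $z$ and radius $r$ is $B(z,r)$, and $\mathrm dA$ is area measure. We abbreviate $F=F_n$.

Throughout, $n$ is large. The constants in $\lesssim$, $\asymp$ and $\cO$, as well as $c$ and $C$, depend only on $K$ unless a subscript indicates otherwise.

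\section{Conformal Geometry of Radon Curves}\label{sec:geo}

\subsection{Distortion and Reflection}
A Radon curve is locally a Lipschitz graph. It is therefore a chord-arc curve: the shorter arc between two of its points has length comparable to their distance. In particular $\Gamma$ is a quasicircle, and $\psi$ extends to a quasiconformal map of the plane \cite[Ch.~5]{PomBook}. Such maps are quasisymmetric with a distortion function of power type \cite[Ch.~3]{AIM}. Together with Koebe's theorem, this gives an exponent $\nu\ge1$ with the following property. If $0<y\le2$, the points $\zeta_1,\zeta_2$ have real parts in $[0,2]$, and $|\zeta_1-\zeta|\lesssim y$, then
\begin{equation}\label{eq:dist}
\min(t^\nu,t^{1/\nu})\lesssim\frac{|\Psi(\zeta_1)-\Psi(\zeta_2)|}{d(\zeta)}\lesssim\max(t^\nu,t^{1/\nu}),\qquad t=\frac{|\zeta_1-\zeta_2|}{y}.
\end{equation}
We use the following consequences freely. The function $d$ changes by a bounded factor over bounded hyperbolic distances, and
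\[
(ny)^{1/\nu}\lesssim d(y+i\theta)/\rho(\theta)\lesssim(ny)^\nu,\qquad \delta\le y\le2.
\]
Further, $\dist(\Psi(i\theta),\Gamma_\delta)\asymp\rho(\theta)$, and $G\lesssim\delta$ within distance $\cO(\rho(\theta))$ of $\Psi(i\theta)$.

By a theorem of Ahlfors \cite{Ahlfors}, a quasicircle through $\infty$ admits a bi-Lipschitz reflection, with a constant depending only on the quasicircle constant. If the curve also contains $0$, then the reflection preserves $|z|$ up to a bounded factor, so it is bi-Lipschitz in the chordal metric. The curves $\Gamma_\delta$ are quasicircles with a common constant. Send two points of $\Gamma_\delta$ at distance $\asymp1$ to $0$ and $\infty$ by a M\"obius map. We obtain an involution $z\mapsto z^*$ of the sphere which fixes $\Gamma_\delta$ pointwise, interchanges its two sides, and is chordally bi-Lipschitz uniformly in $n$. We only use it where $z$ and $z^*$ are bounded, and there it is bi-Lipschitz in the Euclidean metric.

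\subsection{The Rotation Measure}
For a suitable branch of $\vartheta$, the function $\arg\psi'$ is the Poisson integral of $\vartheta(t)-t-\pi/2$. This classical fact follows by letting $s\downarrow0$ in the argument of $(\psi(e^{is}w)-\psi(w))/((e^{is}-1)w)$, whose boundary values converge boundedly almost everywhere. Integration by parts gives the Schwarz--Christoffel type formulas
\begin{equation}\label{eq:SC}
\log\Psi'(\zeta)=\zeta+\frac1\pi\int_\T\log(1-e^{it-\zeta})\dd\beta(t),\qquad
p(\zeta)\coloneqq\frac{\Psi''(\zeta)}{\Psi'(\zeta)}=\frac1{2\pi}\int_\T\coth\frac{\zeta-it}2\dd\beta(t).
\end{equation}
We measure the rotation visible from $\zeta$ by
\[
q(\zeta)=\int_\T\frac{y}{|\zeta-it|}\dd|\beta|(t),\qquad \kappa(\zeta)=\int_\T\frac{y^2}{|\zeta-it|^2}\dd|\beta|(t).
\]
Both functions increase with $y$ and change by bounded factors over bounded hyperbolic distances. For $0<y\le2$, formula \eqref{eq:SC} and the Cauchy--Schwarz inequality give
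\begin{equation}\label{eq:qk}
y\lesssim q\lesssim1,\qquad q^2\lesssim\kappa,\qquad y|p|\lesssim q,\qquad y^2|p'|\lesssim\kappa,\qquad |\beta|(\{\theta\})\le\kappa(y+i\theta).
\end{equation}

\begin{lemma}\label{lem:taylor}
Let $\alpha\in\T$, and let $\tau=e^{i\vartheta(\alpha+)}$ be the forward unit tangent at $\Psi(i\alpha)$. If $\Re\zeta\ge\delta$ and $w=i\alpha-\zeta=\cO(\delta)$, then
\begin{align}
\Psi(i\alpha)-\Psi(\zeta)&=\Psi'(\zeta)\bigl(w+\cO(\delta q(\zeta))\bigr),\label{eq:T1}\\
\Psi'(\zeta)\bigl(1+p(\zeta)w\bigr)&=-i\tau|\Psi'(\zeta)|\bigl(e^{\Re(p(\zeta)w)}+\cO(\kappa(\zeta))\bigr).\label{eq:T2}
\end{align}
\end{lemma}

\begin{proof}
For $\xi=i\alpha-sw$ with $0<s\le1$ we have $|p(\xi)|\lesssim q(\zeta)/(s\delta)$. Hence $|\Psi'(\xi)/\Psi'(\zeta)-1|\le s^{-Cq(\zeta)}-1$. If $Cq(\zeta)\le1/2$, integration in $s$ gives \eqref{eq:T1}. Otherwise \eqref{eq:T1} follows from \eqref{eq:dist}.

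Since $1+pw=e^{pw}+\cO(q^2)$, estimate \eqref{eq:T2} reduces to
\[
\Im\bigl(\log\Psi'(\zeta)+p(\zeta)w\bigr)=\vartheta(\alpha+)-\pi/2+\cO(\kappa(\zeta)).
\]
The limit of $\arg\Psi'(x+i\alpha)$ as $x\downarrow0$ differs from $\vartheta(\alpha+)-\pi/2$ by at most $|\beta|(\{\alpha\})\lesssim\kappa(\zeta)$. By \eqref{eq:SC}, it differs from the left side by the integral against $\beta/\pi$ of the imaginary part of the first order Taylor remainder of $\xi\mapsto\log(1-e^{it-\xi})$. This imaginary part is bounded for all $t$, and it is $\cO(\delta^2/|t-\alpha|^2)$ for $|t-\alpha|\ge C\delta$. So the integral is $\cO(\kappa(\zeta))$.
\end{proof}

\begin{lemma}\label{lem:flat}
Along any sequence of points $\zeta=y+i\theta$ with $q(\zeta)\to0$,
\[
\frac{\Psi(i\theta+yx)-\Psi(i\theta)}{y\Psi'(\zeta)}\longrightarrow x
\]
uniformly on bounded subsets of $\{\Re x\ge0\}$. The derivatives converge locally uniformly in the open half-plane.
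\end{lemma}

\begin{proof}
These functions vanish at $0$ and are equicontinuous on bounded sets by \eqref{eq:dist}. Their derivatives equal $1$ at $x=1$, and have logarithmic derivatives $yp(i\theta+yx)$. By \eqref{eq:qk}, the latter tend to zero locally uniformly for $\Re x>0$.
\end{proof}

\begin{lemma}\label{lem:avg}
Let $\delta\le y\le1$, and let $J\subset\T$ be an interval of length $|J|\asymp y$ within distance $\cO(y)$ of $\theta$. Then
\[
\Bigl|\frac{\Psi'(\delta+i\theta)}{\Psi'(y+i\theta)}\Bigr|^{1/2}\asymp\omega_n(\theta,y),\qquad
\frac1{|J|}\int_J|\Psi'(\delta+it)|^{1/2}\dd t\asymp|\Psi'(y+i\theta)|^{1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:SC},
\[
\log|\Psi'(y+i\theta)|=\frac1\pi\int_\T\log\max(y,|\theta-t'|)\dd\beta(t')+\cO(1).
\]
Fubini's theorem gives the first claim. The mean of $\log\max(\delta,|t-t'|)$ over $t\in J$ equals $\log\max(y,|\theta-t'|)+\cO(1)$, uniformly in $t'$. So Jensen's inequality gives the lower bound in the second claim. Finally, $\delta|\Psi'(\delta+it)|\asymp|\Psi(it+i\delta)-\Psi(it)|$, and the chord-arc property yields $\int_J|\Psi'(\delta+it)|\dd t\lesssim d(y+i\theta)$. The upper bound follows by Cauchy--Schwarz.
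\end{proof}

\section{The Localized Stieltjes Identity}\label{sec:stieltjes}

By \eqref{eq:max} and the maximum principle, the nodes lie on $\Gamma$. We write $z_k=\Psi(i\theta_k)$, in cyclic order, and let $\tau_k$ be the forward unit tangent at $z_k$. The values of $d$, $q$, $\kappa$ at $\delta+i\theta_k$ are denoted by $\rho_k$, $q_k$, $\kappa_k$. We have
\[
Q(z)=\frac{F''(z)}{F(z)}=\sum_{k=1}^n\frac{r_k}{z-z_k},\qquad r_k=2\ell_k'(z_k).
\]

\subsection{A Priori Estimates}
The Bernstein--Walsh inequality and \eqref{eq:max} show that
\[
u_k\coloneqq(n-1)G-\log|\ell_k|\ge0\quad\text{on }\mathbb C .
\]
In particular $|\ell_k|\le e$ on $K_\delta$. By Cauchy's estimates there is a constant $c_0>0$ such that $B(z_k,4c_0\rho_k)\subset K_\delta$ and $|\ell_k-1|\le1/2$ on this disk. Hence $|z_j-z_k|\ge4c_0\max(\rho_j,\rho_k)$ for $j\ne k$. The disks $D_k=B(z_k,c_0\rho_k)$ therefore have disjoint closures, and $z_k$ is the node nearest to any point of $D_k$.

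Since $|\ell_k|$ is maximal on $\Gamma$ at $z_k$, we have $\Re(r_k\tau_k)\le0\le\Re(r_ke^{i\vartheta(\theta_k-)})$. With Cauchy's estimate this gives
\begin{equation}\label{eq:force}
|r_k|\lesssim1/\rho_k,\qquad |\Re(r_k\tau_k)|\le|r_k|\,|\beta|(\{\theta_k\})\lesssim\kappa_k/\rho_k .
\end{equation}

\begin{lemma}\label{lem:apriori}
For every $k$ we have $\theta_{k+1}-\theta_k\asymp\delta$ and
\begin{equation}\label{eq:uk}
0\le u_k(z)\lesssim\log\bigl(2+|z-z_k|/\rho_k\bigr),\qquad z\notin\textstyle\bigcup_{j\ne k}D_j .
\end{equation}
\end{lemma}

\begin{proof}
On $\partial D_j$ we have $|F|\asymp W_j\coloneqq\rho_j|F'(z_j)|$. Let $j\ne k$. The bound $|\ell_j|\le e$ on $\partial D_k$ gives $W_k\lesssim W_j|z_j-z_k|/\rho_j$. Therefore
\[
|\ell_k|\asymp\frac{W_j\rho_k}{W_k|z_j-z_k|}\gtrsim\frac{\rho_j\rho_k}{|z_j-z_k|^2}\qquad\text{on }\partial D_j .
\]
By \eqref{eq:dist}, $|z_j-z_k|/\rho_j\lesssim(|z_j-z_k|/\rho_k)^{\nu^2}$. So for a suitable $C>0$, the function $u_k(z)-C\log(|z-z_k|/\rho_k)$ is bounded above by a constant on all the circles $\partial D_j$, including $\partial D_k$. It is subharmonic outside the disks and tends to $-\infty$ at infinity. The maximum principle gives \eqref{eq:uk} outside the disks, and on $D_k$ the bound is clear.

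The lower bound for the gaps follows from $|z_{k+1}-z_k|\gtrsim\rho_k$ and \eqref{eq:dist}. For the upper bound, suppose that $(\theta_k,\theta_k+2y)$ contains no $\theta_j$, where $y=R\delta\le1$. Put $z_0=\Psi(i\theta_k+iy)$ and $r=d(y+i\theta_k+iy)$. By \eqref{eq:dist}, every node satisfies $|z_j-z_0|\gtrsim r$ and $\rho_j\lesssim R^{-1/\nu}|z_j-z_0|$. If $R$ is large, then $B(z_0,3cr)$ meets no $D_j$, and $0\le u_k\lesssim\log R$ there. The Riesz measure of $u_k$ in this disk is $(n-1)\mu$, and $\mu(B(z_0,cr))\gtrsim y$. Jensen's formula gives $R\lesssim\log R$, so $R$ is bounded.
\end{proof}

We now bound $Q$ on both sides of $\Gamma_\delta$. For $y>0$ define
\[
h(\zeta)=\log\bigl(e^{-n\zeta}F(\Psi(\zeta))\bigr),\qquad g(\zeta)=h(\zeta)-\tfrac12\log\psi'(e^\zeta),
\]
with the branches that vanish as $y\to\infty$. Estimate \eqref{eq:A1} says that $\Re g$ is bounded for $y\ge\delta$. Differentiating $F\circ\Psi=e^{n\zeta+h}$ twice, we obtain
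\begin{equation}\label{eq:H}
H\coloneqq(Q\circ\Psi)\,\Psi'^2=n^2-n+2ng'+E,\qquad E=h'^2+h''-ph'.
\end{equation}

\begin{lemma}\label{lem:Q}
For $\delta\le y\le1$,
\begin{equation}\label{eq:ext}
|g'(\zeta)|\lesssim y^{-1}\log(2+ny),\qquad|E(\zeta)|\lesssim y^{-2}\log^2(2+ny).
\end{equation}
If $z\in K_\delta$ and a nearest node $z_k$ is at distance $t>0$ from $z$, then
\begin{equation}\label{eq:int}
|Q(z)|\lesssim\frac{\log^2(2+t/\rho_k)}{t\,(t+\rho_k)} .
\end{equation}
\end{lemma}

\begin{proof}
Given $\zeta$, choose $k$ with $|\theta_k-\theta|\lesssim\delta$ and write
\[
\Re h=\log|F'(z_k)|+\log|\Psi-z_k|-y-u_k\circ\Psi .
\]
On $B(\zeta,y/2)$ the harmonic function $\log|\Psi-z_k|$ has bounded oscillation. The function $u_k\circ\Psi$ is harmonic and non-negative there, and its value at $\zeta$ is $\cO(\log(2+ny))$ by \eqref{eq:uk}. Hence $y|h'|+y^2|h''|\lesssim\log(2+ny)$. As $|p|\lesssim1/y$, this proves \eqref{eq:ext}.

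If $z\in D_k$, then $|F(z)|\asymp t|F'(z_k)|$ and $|F''(z)|\lesssim|F'(z_k)|/\rho_k$, which gives \eqref{eq:int}. Otherwise $t\gtrsim\rho_k$ and $z$ lies in no $D_j$. We claim that $G\lesssim\delta$ on $B(z,t/2)$. This is clear if the disk lies in $K_\delta$. If not, it contains a point $\Psi(\delta+i\alpha)$. By Lemma~\ref{lem:apriori} there is a node within $\cO(\rho(\alpha))$ of that point. So $t\lesssim\rho(\alpha)$, and the claim follows. Thus $C-\log|\ell_k|$ is positive and harmonic on $B(z,t/2)$, with value $\cO(\log(2+t/\rho_k))$ at $z$. Consequently
\[
t\,|(F'/F)(z)|+t^2|(F'/F)'(z)|\lesssim\log(2+t/\rho_k),
\]
and \eqref{eq:int} follows from $Q=(F'/F)^2+(F'/F)'$.
\end{proof}

\subsection{The Comparison Estimate}
Fix a smooth real function $\sigma$ which equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. For $1\le L\le n$ and $\theta\in\mathbb R$, put
\[
a=L\delta,\qquad b=b(y)=\sqrt{a^2+y^2},\qquad S(y+i\theta)=\sigma(\theta/b)-i\,\frac yb\,\sigma'(\theta/b).
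\]
The function $S$ is bounded, and it is real for $y=0$. Its derivatives are supported in $|\theta|\le b$. With $\bar\partial=\frac12(\partial_y+i\partial_\theta)$, direct differentiation gives
\begin{equation}\label{eq:S}
|\nabla S|\lesssim b^{-1},\qquad|\nabla^2S|\lesssim b^{-2},\qquad|\bar\partial S|\lesssim y\,b^{-2}.
\end{equation}
Since $\partial_\theta S$ has integral one in $\theta$, the quantity
\[
M_L(\alpha)=\Re\int_{\mathbb R}\partial_\theta S(\delta+i\theta)\,g(\delta+i\alpha+i\theta)\dd\theta
\]
is the real part of a local average of $g$ over about $L$ gaps. For an interval $I$, let $I_r\subset\T$ be its closed $r$-neighborhood.

\begin{proposition}\label{prop:main}
There is a constant $C$ such that for $1\le L\le n$ and every interval $I=[\alpha_1,\alpha_2]$ of length at most $2\pi$,
\[
|M_L(\alpha_1)-M_L(\alpha_2)|\lesssim\mathcal E\coloneqq|\beta|(I_{Ca})+L^{-1/2}.
\]
\end{proposition}

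\begin{proof}
\emph{Step 1: The cutoff and its error density.} Let $\chi$ be a smooth real function with $\chi(y)=1$ for $y\le1/2$ and $\chi(y)=0$ for $y\ge3/4$. Put
\[
X(\zeta)=\chi(y)\sum_{m\in\mathbb Z}\bigl(S(\zeta-i\alpha_1+2\pi im)-S(\zeta-i\alpha_2+2\pi im)\bigr),\qquad Y=\partial X+pX .
\]
Let $T_r$ be the closed $r$-neighborhood of $\{\alpha_1,\alpha_2\}$ in $\T$. By \eqref{eq:qk} and \eqref{eq:S},
\begin{equation}\label{eq:e}
y|\bar\partial X|+y^2|\nabla Y|\lesssim\mathfrak e(\zeta)\coloneqq\kappa(\zeta)1_{I_b}(\theta)+\Bigl(\frac{y^2}{b^2}+\frac yb\,q(\zeta)\Bigr)1_{T_b}(\theta)+1_{[1/2,1]}(y).
\end{equation}
By Fubini's theorem, $y^{-1}\int_{I_b}\kappa\dd\theta\lesssim|\beta|(I_{2b})+y/b$ and $\int_\T\kappa\dd\theta\lesssim y$. The second bound and $q^2\lesssim\kappa$ give $\int_{T_b}q\dd\theta\lesssim\sqrt{by}$. Treating $y\le a$ and $y>a$ separately, we find
\[
\frac1y\int_\T\mathfrak e(y+i\theta)\dd\theta\lesssim|\beta|(I_{4a})+(y/a)^{1/2}.
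\]
It follows that
\begin{equation}\label{eq:eint}
\int_\delta^1\!\!\int_\T\mathfrak e(\zeta)\,\frac{\log^2(2+ny)}{y^3}\dd\theta\dd y\lesssim n\mathcal E .
\end{equation}
We also need a discrete version. For a large constant $C_1$ let
\[
\mathfrak e_k=\kappa_k1_{I_{C_1a}}(\theta_k)+(L^{-2}+L^{-1}q_k)1_{T_{C_1a}}(\theta_k).
\]
The $\theta_k$ are $c\delta$-separated, so the same computation with sums gives
\begin{equation}\label{eq:esum}
\sum_k\mathfrak e_k\lesssim|\beta|(I_{2C_1a})+L^{-1/2}\le\mathcal E
\end{equation}
once $C\ge2C_1$. Write $z_k^*=\Psi(\zeta_k)$ for the reflected nodes. Since $|z_k^*-z_k|\lesssim\rho_k$, we have $|\zeta_k-i\theta_k|\le C_2\delta$ for a constant $C_2$. We choose $C_1$ in terms of $C_2$, so that $\mathfrak e(\zeta)\lesssim\mathfrak e_k$ whenever $y\ge\delta$ and $|\zeta-\zeta_k|\le\delta$.

\emph{Step 2: The identity.} For $z\in K_\delta$ with $z^*=\Psi(\zeta)$ and $y<1$, define
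\[
v(z)=X(\zeta)\Psi'(\zeta)+Y(\zeta)\bigl(z-\Psi(\zeta)\bigr),
\]
and put $v=0$ elsewhere on $K_\delta$. This function is Lipschitz and equals $X\Psi'$ on $\Gamma_\delta$. Its differential is
\[
\mathrm dv=Y\dd z+\Psi'\,\bar\partial X\dd\bar\zeta+(z-z^*)\dd Y .
\]
Since the reflection is bi-Lipschitz, $|\nabla_z\zeta|\lesssim1/|\Psi'(\zeta)|$ and $|z-z^*|\lesssim d(\zeta)$. Thus \eqref{eq:e} gives
\begin{equation}\label{eq:dbarv}
|\partial_{\bar z}v(z)|\lesssim\mathfrak e(\zeta)/y
\end{equation}
almost everywhere. The Cauchy--Pompeiu formula for $vQ$ on $K_\delta$ reads
\begin{equation}\label{eq:CP}
\frac1{2\pi}\int_\T(XH)(\delta+i\theta)\dd\theta=\sum_kr_kv(z_k)+\frac1\pi\int_{K_\delta}Q\,\partial_{\bar z}v\dd A .
\end{equation}
On the line $y=\delta$, the integral $\int X\dd\theta=\alpha_2-\alpha_1$ is real, and $\int Xg'\dd\theta=i\int g\,\partial_\theta X\dd\theta$. Also,
\[
\int_\T(XE)(\delta+i\theta)\dd\theta=-2\int_\delta^1\!\!\int_\T E\,\bar\partial X\dd\theta\dd y=\cO(n\mathcal E)
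\]
by \eqref{eq:ext}, \eqref{eq:e} and \eqref{eq:eint}. In view of \eqref{eq:H}, the imaginary part of the left side of \eqref{eq:CP} is
\[
\frac n\pi\bigl(M_L(\alpha_1)-M_L(\alpha_2)\bigr)+\cO(n\mathcal E).
\]
It remains to show that both terms on the right have imaginary part $\cO(n\mathcal E)$.

\emph{Step 3: The area term.} Let $z^*=\Psi(\zeta)$ with $\delta\le y<1$, and put $\Delta=\min_j|\zeta-\zeta_j|$. By Lemma~\ref{lem:apriori} we have $\Delta\lesssim y$. Moreover $\Delta\asymp y$ unless $\Delta\le\delta$, in which case $y\asymp\delta$. Since $|z-z_j|\asymp|\Psi(\zeta)-\Psi(\zeta_j)|$, Koebe's theorem and \eqref{eq:dist} show that a nearest node $z_k$ is at distance $t\asymp d(\zeta)\Delta/y$ from $z$, and that $|\theta_k-\theta|\lesssim y$. Hence $t/\rho_k\lesssim(ny)^\nu$ and $t+\rho_k\asymp d(\zeta)$. By \eqref{eq:int},
\[
|Q(z)|\lesssim\frac y\Delta\,\frac{\log^2(2+ny)}{d(\zeta)^2}.
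\]
Now $\mathrm dA(z)\asymp d(\zeta)^2y^{-2}\dd\theta\dd y$, so \eqref{eq:dbarv} yields
\[
\int_{K_\delta}|Q\,\partial_{\bar z}v|\dd A\lesssim\int_\delta^1\!\!\int_\T\frac y\Delta\,\mathfrak e(\zeta)\,\frac{\log^2(2+ny)}{y^3}\dd\theta\dd y .
\]
The region $\Delta>\delta$ contributes $\cO(n\mathcal E)$ by \eqref{eq:eint}. The rest contributes at most a constant times
\[
\sum_k\frac{\mathfrak e_k}{\delta^2}\iint_{|\zeta-\zeta_k|\le\delta}\frac{\mathrm d\theta\dd y}{|\zeta-\zeta_k|}\lesssim n\sum_k\mathfrak e_k\lesssim n\mathcal E .
\]

\emph{Step 4: The residues.} Put $w=i\theta_k-\zeta_k$, and evaluate all functions at $\zeta_k$ unless indicated otherwise. By \eqref{eq:T1} and \eqref{eq:qk},
\[
\frac{v(z_k)}{\Psi'}=X+(\partial X+pX)\bigl(w+\cO(\delta q_k)\bigr)=(X+w\,\partial X)(1+pw)+\cO\bigl(\delta q_k|\partial X|+q_k^2|X|\bigr).
\]
The last error is $\cO(\mathfrak e_k)$. Taylor's formula and \eqref{eq:S} give $X+w\,\partial X=X(i\theta_k)+\cO(\mathfrak e_k)$. The number $X(i\theta_k)$ is real and bounded, and it vanishes unless $\theta_k\in I_a$. So \eqref{eq:T2} implies
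\[
v(z_k)=-i\tau_k|\Psi'|\bigl(e^{\Re(pw)}X(i\theta_k)+\cO(\mathfrak e_k)\bigr).
\]
As $|\Psi'(\zeta_k)|\asymp n\rho_k$, we conclude from \eqref{eq:force} that $|\Im(r_kv(z_k))|\lesssim n\mathfrak e_k$. Summing with \eqref{eq:esum} completes the proof.
\end{proof}

\section{Fekete Polynomials and Lebesgue Constants}\label{sec:leb}

Let $A_k\subset\Gamma$ be the arc of points $\Psi(i\theta)$ for which $\theta_k$ is a nearest one among the $\theta_j$. By Lemma~\ref{lem:apriori} and \eqref{eq:dist}, it has length $\asymp\rho_k$ and measure $\mu(A_k)\asymp\delta$. Moreover, $|z-z_j|\asymp|z_k-z_j|$ for $z\in A_k$ and $j\ne k$.

\subsection{Two-Sided Estimates}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $L=1$. By \eqref{eq:ext} we have $M_1(\alpha)=\Re g(\delta+i\alpha)+\cO(1)$. Proposition~\ref{prop:main} then shows that $\Re g$ has bounded oscillation on the line $y=\delta$. Its mean over this line is zero, because $g$ vanishes at infinity. By the maximum principle $\Re g=\cO(1)$ for $y\ge\delta$, which is \eqref{eq:A1}.

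At $z=\Psi(\delta+i\theta_k)$ we have $|z-z_k|\asymp\rho_k$, and $|\ell_k(z)|\asymp1$ by \eqref{eq:uk}. So \eqref{eq:A1} gives the first of the estimates
\begin{equation}\label{eq:size}
|F'(z_k)|\asymp\sqrt{n/\rho_k},\qquad\max_{A_k}|F|\asymp\sqrt{n\rho_k}.
\end{equation}
The second follows from the first, since $|\ell_k|\le1$ on $A_k$ and $|\ell_k|\ge1/2$ on $D_k$. By Lemma~\ref{lem:avg} we have $\sqrt{n\rho(\theta)}\asymp\omega_n(\theta,1)$, which proves the formula for $\|F\|_K$.

The function $\sum_j|\ell_j|$ is subharmonic, so its maximum is attained on $\Gamma$. By \eqref{eq:size},
\[
\max_{A_k}\sum_j|\ell_j|\asymp1+\sum_{j\ne k}\frac{\sqrt{\rho_j\rho_k}}{|z_j-z_k|}.
\]
Let $\Psi(i\theta)\in A_k$ and $C\delta\le y\le1$. By Lemmas~\ref{lem:apriori} and \ref{lem:avg}, the terms with $y\le|\theta_j-\theta|<2y$ have a sum comparable to
\[
\frac{\sqrt{\rho(\theta)}}{y|\Psi'(y+i\theta)|}\cdot ny\,\sqrt{\delta|\Psi'(y+i\theta)|}\asymp\omega_n(\theta,y).
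\]
In the same way, the terms with $|\theta_j-\theta|\ge1$ have a sum comparable to $\omega_n(\theta,1)$. Those with $|\theta_j-\theta|\le C\delta$ contribute $\cO(1)$. Summation over dyadic $y$ proves \eqref{eq:A2}.
\end{proof}

The same argument gives the tail estimate
\begin{equation}\label{eq:tail}
\sum_{|\theta_j-\theta|\ge s}|\ell_j(\Psi(i\theta))|\lesssim\int_s^1\omega_n(\theta,y)\,\frac{\mathrm dy}y,\qquad\delta\le s\le\tfrac12 .
\end{equation}

\subsection{The Scaling Limit at Flat Points}

\begin{lemma}\label{lem:limit}
Consider a sequence of degrees $n$ and indices $k$ with $q_k\to0$, and put $N=\delta\Psi'(\delta+i\theta_k)$. Then, locally uniformly in $\mathbb C$,
\[
f_n(x)\coloneqq\frac{F(z_k+Nx)}{NF'(z_k)}\longrightarrow e^x-1 .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:flat}, \eqref{eq:dist} and Hurwitz's theorem show that $nG(z_k+Nx)\to\max(\Re x,0)$ locally uniformly. Since $f_n(x)=x\,\ell_k(z_k+Nx)$ and $u_k\ge0$, the $f_n$ form a normal family. Let $f$ be a subsequential limit, so that $f(0)=0$ and $f'(0)=1$.

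Nodes with $z_j-z_k=\cO(\rho_k)$ satisfy $q_j\to0$ and $\delta\Psi'(\delta+i\theta_j)/N\to1$. Hence the zeros of $f$ are simple, purely imaginary and $4c_0$-separated. The residues of $f''/f$ are limits of the numbers $Nr_j$, so they are real by \eqref{eq:T2} and \eqref{eq:force}. By \eqref{eq:uk}, the function
\[
u(x)=\max(\Re x,0)-\log|f(x)/x|
\]
is non-negative, and it is $\cO(\log(2+|x|))$ at distance more than $c_0$ from the zeros.

Put $m=f'/f$ and $R=f''/f=m^2+m'$, and write $m^\#(x)=\overline{m(-\bar x)}$. The poles of $m$ and $R$ are simple, lie on the imaginary axis, and have real residues. Therefore $m+m^\#$ and $R+R^\#$ are entire. By the bounds on $u$ and Cauchy's estimates, they grow at most polynomially outside the disks of radius $c_0$ about the zeros. By the maximum principle the same holds inside these disks, so both functions are polynomials.

In each open half-plane $u$ is harmonic and non-negative, and it grows at most logarithmically along the real axis. So its derivatives tend to zero along that axis. Thus $m,R\to1$ as $x\to+\infty$, and $m,R\to0$ as $x\to-\infty$. It follows that $m+m^\#=1$ and $R+R^\#=1$. Since $(m')^\#=-(m^\#)'=m'$, we get
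\[
1=R+R^\#=m^2+(1-m)^2+2m'=1+2(R-m).
\]
Hence $f''=f'$, and $f(x)=e^x-1$.
\end{proof}

For a given $\varepsilon>0$, we write $x\approx x'$ if $e^{-\varepsilon}\le x/x'\le e^{\varepsilon}$.

\begin{corollary}\label{cor:flat}
For every $\varepsilon>0$ there is $\eta>0$ with the following property. If $\delta/\eta\le s\le1$ and $q(s+i\theta)\le\eta$, then all $\theta_j,\theta_k\in[\theta-s,\theta+s]$ satisfy
\begin{gather*}
|\theta_{k\pm1}-\theta_k|\approx2\pi\delta,\qquad|z_{k\pm1}-z_k|\approx2\pi\rho_k,\qquad\max_{A_k}|F|\approx2\rho_k|F'(z_k)|,\\
\sqrt{\rho_j}\,|F'(z_j)|\approx\sqrt{\rho_k}\,|F'(z_k)| .
\end{gather*}
\end{corollary}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\eta\to0$. Along it $n\to\infty$ and $q_j,q_k\lesssim\eta$. The first three relations hold eventually by Lemmas~\ref{lem:flat} and \ref{lem:limit}, because $e^x-1$ has zeros $2\pi i\mathbb Z$ and has maximal modulus $2$ on $[-\pi i,\pi i]$.

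Put $V_k=\log(\sqrt{\rho_k/n}\,|F'(z_k)|)$. The same lemmas give, locally uniformly for $\Re x>0$,
\[
g(i\theta_k+\delta x)=V_k+ic_n+\log(1-e^{-x})+o(1),\qquad c_n\in\mathbb R .
\]
The periodic function $\log(1-e^{-1-it})$ has mean zero. Integration by parts and \eqref{eq:S} therefore show that $M_L(\theta_k)=V_k+\cO(1/L)+o(1)$ for each fixed $L$, and likewise for $j$. Apply Proposition~\ref{prop:main} to the interval $I$ between $\theta_j$ and $\theta_k$. Eventually $I_{Ca}\subset[\theta-2s,\theta+2s]$, and the latter interval has $|\beta|$-measure $\cO(\eta)$. Hence $\limsup|V_j-V_k|\lesssim L^{-1/2}$ for every $L$. So the last relation also holds eventually, a contradiction.
\end{proof}

\subsection{Asymptotics of the Lebesgue Constants}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For almost every $\theta$ we have $|\beta|([\theta-s,\theta+s])=\cO_\theta(s)$. Call such points \emph{regular}. At a regular point $\omega_n\asymp_\theta1$, so $\Lambda_n\gtrsim\log n$ in all cases.

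\emph{Parts (b) and (c).} The largest atom of the negative part $\beta^-$ has mass $(1-\lambda)\pi$. By compactness,
\[
\beta([\theta-s,\theta+s])\ge-(1-\lambda)\pi+o(1),\qquad s\to0,
\]
uniformly in $\theta$. If $\lambda<1$, equality holds at a corner of exterior angle $\lambda\pi$. Now (c) follows from \eqref{eq:A2}. If $\Gamma$ is piecewise $C^{1,1}$, then $\beta$ has finitely many atoms. The variation of its continuous part on an interval $J$ is at most a constant times the length of $\Psi(iJ)$, which is $\cO(|J|^{1/\nu})$. So the term $o(1)$ improves to $\cO(s^{1/\nu})$. Thus $\omega_n(\theta,y)\lesssim(ny)^{(1-\lambda)/2}$, and this order is attained at the corner. This proves (b).

\emph{Part (a).} In both cases $\beta^-(J)\lesssim|J|^\gamma$ for all intervals $J$ and some $\gamma\in(0,1)$. Hence $\omega_n\lesssim1$, and $\|F\|_K\asymp1$ by \eqref{eq:A2}. By \eqref{eq:SC}, the function $\partial_y\log|\Psi'|=\Re p$ is the Poisson integral of $\beta$, so it is at least $-Cy^{\gamma-1}$. Therefore
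\[
|\Psi'(\delta+it)|\le e^{Cy^\gamma}|\Psi'(y+it)|,\qquad\delta\le y\le1 .
\]
Fix a small $\varepsilon>0$ and take $\eta$ from Corollary~\ref{cor:flat}. By the last estimate, Lemma~\ref{lem:flat} and $y\lesssim q$, we may decrease $\eta$ so that the following holds. If $y\ge\delta$ and $q(y+i\theta)\le\eta$, then $y\le1/2$ and
\begin{equation}\label{eq:chord}
|\Psi(i\theta\pm iy)-\Psi(i\theta)|\approx y|\Psi'(y+i\theta)|,\qquad \rho(t)\le e^{\varepsilon}\delta|\Psi'(y+i\theta)|\quad\text{for }|t-\theta|\le y .
\end{equation}

For the upper bound, let $z=\Psi(i\theta)\in A_k$. Let $s$ be the largest $y$ with $q(y+i\theta)\le\eta$, or $s=0$ if there is none, and put $s'=\max(s,\delta/\eta)$. Then $q(s'+i\theta)\ge\eta$. With $R=2|\beta|(\T)/\eta$, this forces $|\beta|([\theta-Rs',\theta+Rs'])\ge\eta/2$. Consequently $\beta([\theta-r,\theta+r])\ge\eta/2-Cr^\gamma$ for $Rs'\le r\le1$, and
\[
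\omega_n(\theta,y)\lesssim\min\bigl(1,(Rs'/y)^{\eta/(4\pi)}\bigr).
\]
By \eqref{eq:tail}, the nodes with $y_j\coloneqq|\theta_j-\theta|\ge s'$ contribute $\cO_\eta(1)$ to $\sum_j|\ell_j(z)|$. So do the nodes with $y_j\le\delta/\eta$, by \eqref{eq:max} and Lemma~\ref{lem:apriori}. For small $\eta$ the latter include $z_k$. Every remaining node has $\delta/\eta<y_j<s$, and Corollary~\ref{cor:flat} and \eqref{eq:chord} give
\[
|\ell_j(z)|\le2e^{2\varepsilon}\frac{\sqrt{\rho_j\rho_k}}{|z-z_j|}\le2e^{4\varepsilon}\frac{\delta}{y_j}.
\]
These $\theta_j$ are spaced at least $2\pi e^{-\varepsilon}\delta$ apart. Summing on both sides of $\theta$, we obtain
\[
\Lambda_n\le\frac2\pi e^{5\varepsilon}\log n+\cO_\eta(1).
\]

For the lower bound, fix a regular point $\theta$. There $\Re p(y+i\theta)$ is bounded, and $q(y+i\theta)\to0$ as $y\to0$. Fix $s>0$ so small that $q(s+i\theta)\le\eta$ and $|\Psi'(y+i\theta)|\approx|\Psi'(s+i\theta)|$ for all $y\le s$. Choose $k$ with $\Psi(i\theta)\in A_k$, and let $z$ maximize $|F|$ on $A_k$. By Lemma~\ref{lem:flat}, $\rho_k\approx\rho(\theta)\asymp_\theta\delta$ for large $n$. Then \eqref{eq:chord} shows that $\rho_j\le e^{3\varepsilon}\rho_k$ whenever $|\theta_j-\theta|\le s$. For these $j\ne k$, Corollary~\ref{cor:flat} gives
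\[
|\ell_j(z)|\ge2e^{-4\varepsilon}\frac{\rho_j}{|z-z_j|}\ge\frac{e^{-5\varepsilon}}\pi\,\frac{|z_{j\pm1}-z_j|}{|z-z_j|}\ge\frac{e^{-5\varepsilon}}\pi\log\frac{|z-z_{j\pm1}|}{|z-z_j|}.
\]
Choose the sign that leads away from $k$. On each side the logarithms telescope, from a distance of order $\delta$ to a distance bounded below independently of $n$. Thus $\Lambda_n\ge\frac2\pi e^{-5\varepsilon}\log n-\cO_{\theta,s}(1)$. Since $\varepsilon$ was arbitrary, (a) follows.
\end{proof}

\subsection{Mean Convergence}
We use the theorem of Coifman--McIntosh--Meyer and David \cite{CMM,David}: on a chord-arc curve $\Gamma$, the maximal Cauchy integral
\[
\mathcal C^*f(z)=\sup_{r>0}\Bigl|\int_{\Gamma\setminus B(z,r)}\frac{f(\xi)}{z-\xi}\,|\mathrm d\xi|\Bigr|
\]
is bounded on $L^2(\Gamma,|\mathrm d\xi|)$.

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Put $c_j=P(z_j)/F'(z_j)$, and let $f$ equal $c_j/\operatorname{length}(A_j)$ on $A_j$. By \eqref{eq:size},
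\[
\|f\|_{L^2(\Gamma)}^2\asymp\sum_j|c_j|^2/\rho_j\asymp\frac1n\sum_j|P(z_j)|^2 .
\]
Lagrange's formula and \eqref{eq:size} give
\[
\int|P|^2\dd\mu\lesssim\frac1n\sum_k|P(z_k)|^2+\sum_k\rho_k\max_{z\in A_k}\Bigl|\sum_{j\ne k}\frac{c_j}{z-z_j}\Bigr|^2 .
\]
For any $z,z'\in A_k$, the inner sum differs from the Cauchy integral of $f$ at $z'$, truncated at $r=\rho_k$, by at most a constant times
\[
\sum_j\frac{\rho_k|c_j|}{(\rho_k+|z_j-z_k|)^2}+\sum_j\frac{\rho_j|c_j|}{(\rho_j+|z_j-z_k|)^2}.
\]
Regard these two sums as positive operators applied to $|f|$. The first is dominated by the Hardy--Littlewood maximal operator on $\Gamma$, and the second is the adjoint of the first. Both are thus bounded on $L^2(\Gamma)$, as is $\mathcal C^*$. Integrating in $z'$, we obtain $\int|P|^2\dd\mu\lesssim n^{-1}\sum_k|P(z_k)|^2$.

Conversely, let $w_k=\Psi(2\delta+i\theta_k)$ and fix an integer $m\ge2\nu$. Apply Cauchy's formula on $\Gamma_\delta$ to $P(z)(z_k-w_k)^m/(z-w_k)^m$. By \eqref{eq:dist},
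\[
|P(z_k)|\lesssim n\int_\T\frac{|P(\Psi(\delta+it))|}{(1+n|t-\theta_k|)^2}\dd t .
\]
The Cauchy--Schwarz inequality and the separation of the $\theta_k$ give
\[
\frac1n\sum_k|P(z_k)|^2\lesssim\int_\T|P(\Psi(\delta+it))|^2\dd t\le2\pi e^2\int|P|^2\dd\mu .
\]
The last step holds because $w^{-n}P(\psi(w))$ is bounded and holomorphic for $|w|>1$.

The interpolation operators are therefore uniformly bounded from $C(K)$ to $L^2(\mu)$. They eventually reproduce each polynomial, so the convergence statement follows from Mergelyan's theorem.
\end{proof}

\end{document}
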